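\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Sharp Decoration Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\diam}{\operatorname{diam}}
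\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Sharp Decoration Theorem]{The Sharp Decoration Theorem for the Mandelbrot Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the decorations of every small copy of the Mandelbrot set, primitive or satellite, have square summable diameters, and that the exponent two cannot be lowered. This sharpens the theorem of Dudko and of Petersen and Roesch that these diameters tend to zero.
\end{abstract}

\maketitle

\section{Introduction}

The Mandelbrot set $\MM$ consists of the parameters $c$ for which the critical orbit of $f_c(z)=z^2+c$ is bounded. Renormalization produces infinitely many \emph{small copies} of $\MM$ inside $\MM$. A copy is \emph{primitive} if its main hyperbolic component has a cusp, and a \emph{satellite} otherwise. When a copy $\MM_s$ is removed, $\MM$ falls into countably many components, the \emph{decorations} of $\MM_s$.

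Lyubich, Schleicher and Petersen conjectured that the diameters of the decorations tend to zero. This was proved by Dudko \cite{Du1} and, independently, by Petersen and Roesch \cite{PR}. Both proofs examine a parameter at which large decorations would accumulate, and they do not bound the number of decorations of a given size. We know of no later bound. Recent progress on the local connectivity of $\MM$ (see \cite{Du2,KKL}) concerns particular classes of parameters. We determine the exact range of summability.

\begin{maintheorem}
Let $\MM_s$ be any small copy of the Mandelbrot set. Then
\[
\sum_{\LL}(\diam\LL)^\gamma<\infty\quad\text{if and only if}\quad\gamma\ge2,
\]
where $\LL$ runs over the components of $\MM\sm\MM_s$.
\end{maintheorem}

In particular, the number of decorations of diameter at least $\eps$ is $o(\eps^{-2})$, and it is not $O(\eps^{-\gamma})$ for any $\gamma<2$.

The core of the proof is an area estimate in the complement of $\MM$. We use neither Yoccoz's local connectivity theorem nor a priori bounds.

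\medskip
\noindent\textbf{Remark.} The convergence proof also applies to $\MM$ itself, viewed as a copy of period one. Consider, for each reduced dyadic angle $l/2^n$, the part of its parameter ray below potential $2^{-n}$. Petersen and Roesch \cite{PR} proved that the diameters of these arcs tend to zero. We obtain that their lengths are square summable.

\medskip
\noindent\textbf{Remark.} Our constants depend on the copy, and we obtain no rate for an individual decoration in terms of its depth. We treat degree two only, whereas the qualitative theorem is also known for Multibrot sets \cite{Du1}.

\subsection{Terminology and Notation}

As in \cite{Du1}, sets in the parameter plane are written in calligraphic letters. The \emph{height} is the Green function divided by $2\pi$. The point of height $h$ and external angle $\vartheta$ is $\Psi(h+i\vartheta)$ in the parameter plane and $\Psi_c(h+i\vartheta)$ in the dynamical plane. The height of a parameter is $h(c)$, and $\Psi_c$ is holomorphic at heights above $h(c)/2$.

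The copy $\MM_s$ is fixed and has period $P$. We put $D=2^P$ and $F_c=f_c^P$. A point has \emph{level} $j$ if its height is $D^{-j}$. The word ``below'' always refers to height.

Binary sequences are ordered lexicographically and also stand for the angles they represent; $\sigma$ is the shift. A finite word $v$ has length $|v|$, and $[v]$ is the set of sequences beginning with $v$. A \emph{run} is a block of equal consecutive letters.

The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ refer to constants that depend only on $\MM_s$. The number $K$ is large compared with these constants, and $L=\log K$.

\subsection{Outline of the paper}

In Section~\ref{sec:boxes} we introduce disjoint round boxes near $\MM_s$, indexed by binary words. A decoration is enclosed by two chains of boxes whose words end in a growing run. Convergence therefore reduces to an estimate for the area of the boxes whose words contain a long run. Dynamically, such a run is a close approach of the critical orbit to a fixed point $\beta$ of $F_c$.

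To come close to $\beta$, the orbit has to pass many ray pairs. In Section~\ref{sec:comb} we build parapuzzle pieces from these ray pairs and show that the boxes along their boundaries overlap little.

Section~\ref{sec:rays} estimates how fast periodic rays land. This matters near the main hyperbolic component of $\MM_s$, where the landing points are almost indifferent.

In Section~\ref{sec:proof} we show that the boundary boxes of a piece control its area. Averaging over the ray pairs gives the area estimate. The last subsection proves divergence for $\gamma<2$.

Several ideas are borrowed. Area estimates along nested puzzle pieces go back to McMullen (see \cite{BH}), Lyubich and Shishikura. Lemma~\ref{lem:ply} is the Pommerenke--Levin--Yoccoz inequality \cite{Po,Hu} in Levin's form for escaping parameters \cite{Le}, which was already used in \cite{PR}. Lemma~\ref{lem:entry} is a quantitative version of the landing theorem of Douady and of Eremenko and Levin \cite{EL,Hu}. The divergence rests on Shishikura's work \cite{Sh}.

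\section{Parapuzzle pieces and boxes}\label{sec:boxes}

\subsection{Small copies}

Let $\HH$ be the main hyperbolic component of $\MM_s$ and let $c_r$ be its root. We use the following standard facts; see \cite{DH1,DH2,Do,Ha,Hu,Mi,PR}.

\begin{itemize}
\item[(F1)] Two parameter rays, at angles $\theta^-<\theta^+$ of period $P$, land at $c_r$ and bound the wake $\WW\supset\HH$. The orbits of $\theta^\pm$ under doubling avoid the interior of $I=[\theta^-,\theta^+]$. For $c\in\WW$ the dynamic rays $R^\pm$ at these angles land at a repelling fixed point $\beta(c)$ of $F_c$. In the primitive case no other ray lands there. In the satellite case $\nu\ge2$ rays land there, and $f_c^{P/\nu}$ permutes them cyclically.

\item[(F2)] The tuning map $\tau$ replaces the letters $0$ and $1$ by the repeating blocks of $\theta^-$ and $\theta^+$. If the parameter rays at two rational non-dyadic angles land together, so do the rays at the tuned angles. Put
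\[
I_v=[\tau(v\bar0),\tau(v\bar1)],\qquad J_v=(\tau(v0\bar1),\tau(v1\bar0)).
\]
Multiplication by $D^{|v|}$ maps $I_v$ affinely onto $I$. The parameter rays at the endpoints of $J_v$ land together and bound an open sector $\ZZ_v$. Every $\ZZ_v$ contains the same finite positive number of decorations, all attached at its vertex. Only the decoration containing $0$ lies in no $\ZZ_v$. For $c\in\WW$ the dynamic rays at the endpoints of $J_\emptyset$ land at a point $\beta'(c)$, which $F_c$ maps to $\beta(c)$ with nonzero derivative.

\item[(F3)] For a reduced fraction $p/q\in(0,1)$, let $a_1<\dots<a_q$ be the cycle with $\sigma a_i=a_{i+p}$, indices taken modulo $q$. The sequence $a_i$ begins with $0$ exactly when $i\le q-p$. The intervals $(a_p,a_{p+1})$ are disjoint and have dense union. The parameter rays at $\tau(a_p)$ and $\tau(a_{p+1})$ bound a subwake $\WW_{p/q}$, and the orbits of these angles avoid the open interval between them. The fixed point of $F_c$ that attracts $c$ for $c\in\HH$ continues to a holomorphic fixed point $\alpha(c)\ne\beta(c)$ on $\WW$, repelling outside $\ovl\HH$. For $c\in\WW_{p/q}$ the rays landing at $\alpha(c)$ are those at the angles $\tau(a_i)$.

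\item[(F4)] Put $\mu=\sqrt{c-c_r}$ in the primitive case and $\mu=c-c_r$ in the satellite case. This is a conformal coordinate on $\WW$. As a function of $\mu$, the multiplier $\lambda$ of $\alpha$ extends univalently to a neighborhood of $\ovl\HH$ and maps $\HH$ onto the unit disk. The multiplier $\lambda_\beta$ of $\beta$ extends univalently to a neighborhood of $\mu=0$. Both equal $1$ at $\mu=0$.

\item[(F5)] Near every point of $\MM_s$ other than a satellite root, $F_c$ restricts to an analytic family of quadratic-like maps $U'_c\to U_c$ with critical value $c$. Straightening identifies $\MM_s$ with $\MM$, and the hybrid conjugacies have locally bounded dilatation. Near a primitive root, $U_c$ can be bounded by an equipotential and a holomorphically moving ray pair that separates $\beta$ from $0$.

\item[(F6)] Suppose that two preperiodic dynamic rays of a quadratic polynomial land together and separate the critical value from the critical point and from the other rays in their forward orbits. Then the parameter rays at the same angles land together \cite[Theorem~2.1]{Sch}.
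\end{itemize}

Except in Subsection~\ref{sub:sharp} we also allow $P=1$. Then $I=[0,1]$, the map $\tau$ is the identity, $\ZZ_v$ is empty, and $\ovl{\ZZ_v}$ stands for the closed parameter ray at $v1\bar0$.

\emph{Until Subsection~\ref{sub:sharp}, distances and areas in the parameter plane are measured in the coordinate $\mu$.} Since $c$ is a Lipschitz function of $\mu$ on bounded sets, upper bounds carry over to the $c$-plane. We write $t=\log|\lambda|$ and $t_\beta=\log|\lambda_\beta|$.

\begin{lemma}\label{lem:horn}
On bounded subsets of $\WW\sm\ovl\HH$ we have
\[
t\asymp\dist(c,\HH),\qquad t\le C|\mu|^2,
\]
and $|\nabla t|\asymp1$ wherever $t$ is small. Away from the root, $t_\beta\ge1/C$. Moreover $|F_c'(\beta')|\asymp1$, so $F_c$ is univalent on a disk of definite radius about $\beta'$.
\end{lemma}

\begin{proof}
If $t$ or $t_\beta$ tends to zero along a convergent sequence, the limit has an indifferent cycle and so lies in $\WW\cup\{c_r\}$. It belongs to $\ovl\HH$ in the first case and equals $c_r$ in the second. If $F_c'(\beta')$ tended to zero, the limit would have a finite critical orbit and so lie in $\WW$, contrary to (F2). Together with (F4), this gives everything except $t\le C|\mu|^2$.

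Near $\mu=0$ both $\log\lambda$ and $\log\lambda_\beta$ are local coordinates. Their real parts are never both negative, because $f_c$ has at most one attracting cycle. Hence $\log\lambda_\beta=-\kappa\log\lambda+O(\mu^2)$ for some $\kappa>0$. As $t_\beta>0$ on $\WW$, the inequality follows.
\end{proof}

\subsection{Boxes}

The \emph{box} of a word $v$ is
\[
\DD_v=\{\Psi(h+i\vartheta):\ \vartheta\in I_v,\ D^{-|v|-1}\le h\le D^{-|v|}\}.
\]
Let $d(v)$ be its diameter. Between the levels $n$ and $n+1$, the parameter ray at $\tau(x)$ lies in the box of the prefix of $x$ of length $n$. By Koebe's theorem,
\[
\area\DD_v\asymp d(v)^2,\qquad d(v0)\asymp d(v)\asymp d(v1),
\]
and the arcs of rays and equipotentials in $\DD_v$ have length $O(d(v))$. The boxes have disjoint interiors, so their total area is finite.

\begin{theorem}[Long Runs]\label{thm:runs}
Let $A(K)$ be the total area of the boxes whose words contain a run of length at least $K$. Then $A(K)\le CK^{-1.01}$.
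\end{theorem}

\begin{proof}[Proof of convergence in the Sharp Decoration Theorem]
Let $r(v)$ be the length of the longest run in $v$. By Theorem~\ref{thm:runs},
\[
\sum_v(1+r(v))^{1.005}d(v)^2<\infty .
\]
The decorations in $\ZZ_w$ are enclosed by an equipotential arc in $\DD_w$ and two ray tails. This curve has length at most
\[
C\Big(d(w)+\sum_{j\ge0}d(w01^j)+\sum_{j\ge0}d(w10^j)\Big).
\]
By the Cauchy--Schwarz inequality,
\[
\Big(\sum_jd(w10^j)\Big)^2\le C\sum_j(1+j)^{1.005}d(w10^j)^2,
\]
and likewise for $w01^j$. A word has at most one representation of each of these two forms. Summing over $w$ shows that the squared lengths of the enclosing curves are summable.
\end{proof}

\section{The Combinatorial Construction}\label{sec:comb}

\subsection{The inner part of a subwake}

For a fraction $p/q$ put $\varrho=\min(p,q-p)/q$. Since $\sigma$ adds $p$ to the index, all runs in the sequences $a_i$ are shorter than $1/\varrho$, and no $a_i$ contains both $00$ and $11$.

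Let $\VV_{p/q}$ be the set of $c\in\WW_{p/q}$ with $h(c)\le1$ such that either $c\in\MM$, or the external angle of $c$ is at distance at least $|I|h(c)$ from both $\tau(a_p)$ and $\tau(a_{p+1})$.

\begin{lemma}\label{lem:star}
For a word $v$ put $v^*=v001101$. There is a fraction $p/q$ with $[v^*]\subset(a_p,a_{p+1})$ and $\DD_{v^*}\subset\VV_{p/q}$.
\end{lemma}

\begin{proof}
By density, $[v0011]$ meets some interval $(a_p,a_{p+1})$. It contains neither endpoint, so it lies in that interval. Within $I_{v0011}$, the interval $I_{v^*}$ lies between $I_{v001100}$ and $I_{v00111}$, and both have length at least $|I|D^{-|v^*|}$.
\end{proof}

\subsection{Cuts}\label{sub:cuts}

For the rest of this section fix $p/q$ with $\varrho\ge K^{-0.4}$. Put
\[
S=\lceil K^{0.45}\rceil,\qquad
m=\begin{cases}\lfloor K^{0.03}\rfloor&\text{if }\min(p,q-p)\ge K^{0.03},\\ 1&\text{otherwise.}\end{cases}
\]

\begin{lemma}
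There are $m$ indices $i\le p$ for which the sequences $a_i$ have pairwise different prefixes of length $S$. The same holds for the indices $i>p$.
\end{lemma}

\begin{proof}
Consider the indices $i\equiv-lp$ with $1\le l\le\min(S,q)$. They are distinct. We have $i\le p$ exactly when $a_{i-p}$ begins with $1$, and runs are shorter than $K^{0.4}$. So at least $m$ of these indices lie on each side of $p$. For such an $i<q$, the sequences $\sigma^{l-1}a_i=a_{q-p}$ and $\sigma^{l-1}a_{i+1}=a_{q-p+1}$ begin with different letters. Thus $a_i$ and $a_{i+1}$ have different prefixes of length $S$. The claim follows because the $a_i$ are increasing.
\end{proof}

Arrange these indices in $m$ pairs $(i,i')$ with $i\le p<i'$. A \emph{cut} is a pair of sequences
\[
x=0^ka_i,\qquad y=1^ka_{i'},\qquad K/4\le k\le K/2,
\]
where $(i,i')$ is one of the chosen pairs. There are at least $Km/5$ cuts.

Given a cut, let $\Delta$ be the set of sequences smaller than $x$ or larger than $y$. Every sequence that begins with a run of length at least $K$ lies in $\Delta$. Since $0a_i<a_1$ and $1a_{i'}>a_q$, the set $\Delta$ is disjoint from $[a_1,a_q]$, and no shift of $x$ or $y$ lies in $\Delta$.

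For a word $w$ we always write $n=|w|+1$. We call $w$ \emph{admissible} for the cut if the interval $(w0y,w1x)$ lies in $(a_p,a_{p+1})$ and its images under $\sigma^j$, $0\le j<n$, are disjoint from $\Delta$. Its image under $\sigma^n$ is $\Delta$.

\begin{lemma}[Parapuzzle Pieces]\label{lem:pieces}
\mbox{}
\begin{enumerate}
\item If $[v]\subset(a_p,a_{p+1})$ and $v$ contains a run of length at least $K$, then $[v]\subset(w0y,w1x)$ for an admissible $w$ with $n+k\le|v|$.
\item If $w$ is admissible, the parameter rays at $\tau(w0y)$ and $\tau(w1x)$ land together.
\end{enumerate}
\end{lemma}

\begin{proof}
An interval that some iterate of $\sigma$ maps into $\Delta$ contains no shift of $x$ or $y$. Hence it is either contained in $\Delta$ or disjoint from it, and it contains neither $a_p$ nor $a_{p+1}$.

(1) If the run starts after $n_1$ letters, then $\sigma^{n_1}[v]\subset\Delta$. Let $n\le n_1$ be minimal with $\sigma^n[v]\subset\Delta$. Then $n\ge1$ and $n+K\le|v|$. Since $\sigma^{-1}\Delta\sm\Delta\subset(0y,1x)$, we have $[v]\subset(w0y,w1x)$, where $w$ is the prefix of $v$ of length $n-1$. The observation above, applied to this interval and its images, shows that $w$ is admissible.

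(2) Consider the polynomial at which the parameter ray $w1\bar0$ lands. Its critical value is the landing point of the dynamic ray $w1\bar0$, and its rays $a_1,\dots,a_q$ land together. Suppose that a set of rays $a$ lands together at a point other than the critical value. Then so do the rays $0a$ with $a<w1\bar0$ and $1a$ with $a>w1\bar0$, because these are the preimages on one side of the two rays landing at the critical point. By induction on $k$, the rays $x$ and $y$ land together. They bound a sector with angles $\Delta$.

The critical value first enters this sector at time $n$. The pull-back of the sector along this orbit is univalent, since a pull-back containing $0$ would give an earlier entry. We obtain a sector bounded by the rays $w0y$ and $w1x$ that contains the critical value but not $0$. It contains no forward image of these rays, again by the observation above. Now apply (F6) and (F2).
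\end{proof}

For admissible $w$, the two rays in Lemma~\ref{lem:pieces}(2) bound a sector that contains $\ovl{\ZZ_w}$. Let $\YY_w$ be the open part of this sector that lies outside $\ovl{\ZZ_w}$ and below level $n+k$. In the situation of Lemma~\ref{lem:pieces}(1), the interior of $\DD_v$ lies in $\YY_w$.

\begin{lemma}\label{lem:avoid}
Let $w$ be admissible.
\begin{enumerate}
\item All points of the closed sector at or below level $n+K/8$ belong to $\VV_{p/q}$.
\item For $c\in\ZZ_w$, the point $F_c^{n-1}(c)$ is not on the closed dynamic rays at the endpoints of $J_\emptyset$.
\item For $c\in\YY_w$, the point $F_c^{n+k}(c)$ is not on the closed dynamic ray at $\tau(a_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $r=\lceil K^{0.4}\rceil$. The angles of the closed sector lie in $I_{w01^k}\cup J_w\cup I_{w10^k}$, while $\tau(a_p)$ and $\tau(a_{p+1})$ lie outside $I_{w01^r}\cup J_w\cup I_{w10^r}$. The distance between them is therefore at least $|I|D^{-n-r-1}$.

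(2), (3) Multiplication by $D^{n-1}$ maps $J_w$ onto $J_\emptyset$. Multiplication by $D^{n+k}$ maps the angles of $\YY_w$ onto $(\theta^-,\tau(a_i))\cup(\tau(a_{i'}),\theta^+)$. This excludes the open rays. If the iterate were equal to the landing point, then by Rouch\'e's theorem it would lie on the open ray for a nearby parameter.
\end{proof}

\subsection{Boxes along the boundary}

Let $w$ be admissible for a cut. A prefix $v$ of $w0y$ or of $w1x$ is called
\[
\text{\emph{upper} if }\ n+k-S\le|v|<n+k+S,\qquad
\text{\emph{lower} if }\ |v|\ge n+k+S.
\]
We use the same names for the corresponding boxes.

\begin{lemma}[Small Overlap]\label{lem:overlap}
An upper or lower word contains a run of length at least $K/8$, and it determines $w$ and $p/q$. It is upper for at most $2Sm$ cuts and lower for at most two cuts.
\end{lemma}

\begin{proof}
Suppose that $v$ is a prefix of $w1x=w10^ka_i$; the other case is symmetric. The run following $w1$ has length at least $k-S\ge K/8$ in $v$, and all later runs are shorter than $K^{0.4}$. So $v$ determines $w$, and $w$ determines $p/q$. If $v$ is upper, its length leaves at most $2S$ values of $k$.

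If $v$ is lower, it shows the whole run. The length of this run is $k+r_i$, where $r_i$ is the least $r\ge0$ with $i+rp>q-p$. For $1\le i\le p$ the number $r_i$ takes at most two values, and hence so does $k$. Given $k$, the word $v$ shows the first $S$ letters of $a_i$, and these determine the cut.
\end{proof}

\section{Rays at Weakly Repelling Points}\label{sec:rays}

In this section $p/q$ is arbitrary, $c\in\VV_{p/q}$, and $z_0$ is either $\alpha(c)$ or $\beta(c)$. Let $\Lambda$ be its multiplier under $F_c$, and put $T=\log|\Lambda|$. The rays landing at $z_0$ have period $Q$ under $F_c$, where $Q=q$ for $\alpha$ and $Q=1$ for $\beta$.

\subsection{Linearization}

The inverse branch $\phi$ of $F_c$ that fixes $z_0$ satisfies
\[
|\phi(z)-z_0|\le(e^{-T}+C|z-z_0|)\,|z-z_0|.
\]
So it contracts a disk $\Omega$ about $z_0$ of radius $r_0=T/C$. Increasing $C$, we may assume that heights in $\Omega$ are at most $1/10$, and that the K{\oe}nigs coordinate $\zeta=\lim\Lambda^l(\phi^l-z_0)$ is univalent on $\Omega$ with $\frac12\le|\zeta(z)/(z-z_0)|\le2$. Its inverse extends to an entire function $\psi$ with $\psi(\Lambda\zeta)=F_c(\psi(\zeta))$ and $\psi'(0)=1$. A point of level $j$ leaves $\Omega$ within $j+1$ iterates, so
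\begin{equation}\label{eq:height}
\log|\zeta(z)|\ge-jT+\log r_0-C\qquad\text{if $z\in\Omega$ has level $j$.}
\end{equation}
The quotient torus $\mathbb T=\C/(2\pi i\,\mathbb Z+\log\Lambda\cdot\mathbb Z)$, in the coordinate $\log\zeta$, has area $2\pi T$.

Let $R$ be a ray landing at $z_0$, and let $R(j)$ be its point of level $j\in\mathbb R$. Its lift under $\psi$ is $\wt R(j)=\Lambda^{Ql}\zeta(R(j+Ql))$, for large $l$. A continuous logarithm $\Theta$ of $\wt R$ satisfies
\[
\Theta(j+Q)=\Theta(j)-Q\delta,\qquad \Re\delta=T.
\]
The number $\delta$ is the same for all rays landing at $z_0$ and is holomorphic in $c$. We denote it by $\delta_\alpha$ or $\delta_\beta$ when needed. By the combinatorial rotation numbers of the rays, $\lambda=e^{\delta_\alpha+2\pi ip/q}$ and $\lambda_\beta=e^{\delta_\beta}$.

We use two elementary estimates. First, $\Psi_c$ omits $z_0$. By Koebe's theorem, $\log|\Psi_c-z_0|$ has gradient $O(1/\Re\xi)$ at every $\xi$ about which $\Psi_c$ is univalent on a disk of radius comparable to $\Re\xi$. Second, let $\kappa\le1/4$ and let $g$ be holomorphic on the union $V$ of the disks $B(h+i\vartheta,\kappa h)$, $h_1\le h\le h_2$. The Cauchy--Schwarz and mean value inequalities give
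\begin{equation}\label{eq:la}
\Big(\int_{h_1}^{h_2}|g'(h+i\vartheta)|\,dh\Big)^2\le C_\kappa\log\frac{h_2}{h_1}\iint_V|g'|^2 .
\end{equation}

\begin{lemma}\label{lem:ply}
We have $Q|\delta|^2\le CT$, and $|\Theta(j)-\Theta(0)+j\delta|\le C$ for all $j$.
\end{lemma}

\begin{proof}
For each angle $\vartheta$ in the orbit of $R$ under doubling, consider the cone $|\Im\xi-\vartheta|<|I|\Re\xi$. By the definition of $\VV_{p/q}$, none of these cones contains the external coordinate of $c$. Hence no ray hits a precritical point within them, and $\Psi_c$ extends to all of them. At small heights the cones are disjoint and $\Psi_c$ is injective on their union. By the gradient bound, the low part of the cone of half the opening about $R$ is mapped into $\Omega$. Two of its points have the same image in $\mathbb T$ only if they correspond under a power of $F_c^Q$.

Apply \eqref{eq:la} to $g=\log\zeta\circ\Psi_c$ along one period of $R$, with $\kappa=|I|/4$. The set $V$ covers $\mathbb T$ at most twice, so the variation of $\Theta$ over a period is at most $C\sqrt{QT}$. This gives $Q|\delta|^2\le CT$. Since $T\le|\delta|$, we also get $QT\le Q|\delta|\le C$, and the second claim follows.
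\end{proof}

\begin{cor}\label{cor:size}
On $\VV_{p/q}$ we have $|\mu|\asymp\varrho$, $\ |\delta_\beta|\ge\varrho/C$ and $t_\beta\ge\varrho^2/C$.
\end{cor}

\begin{proof}
Lemmas~\ref{lem:ply} and~\ref{lem:horn} give $|\delta_\alpha|\le C|\mu|$. Also $|\lambda-1|\le C|\mu|$, so $\varrho\le C|e^{2\pi ip/q}-1|\le C|\mu|$. Conversely, $|\delta_\alpha|\le C/q\le C\varrho$ gives $|\lambda-1|\le C\varrho$, and hence $|\mu|\le C\varrho$. Finally, $|\delta_\beta|\ge|\mu|/C$ by (F4) and Lemma~\ref{lem:horn}, and $t_\beta\ge|\delta_\beta|^2/C$ by Lemma~\ref{lem:ply}.
\end{proof}

\begin{lemma}\label{lem:link}
Let $R$ be a ray landing at $\beta$. Every continuous branch of $\log\big(\wt R(0)/\wt R^-(0)\big)$ on $\WW$ is bounded on $\bigcup_{p/q}\VV_{p/q}$.
\end{lemma}

\begin{proof}
In the satellite case, let $\lambda_1$ be the multiplier of $\beta$ under $f_c^{P/\nu}$. Then $\lambda_1^\nu=e^{\delta_\beta}$, so a branch of $\log\lambda_1$ differs from $\delta_\beta/\nu$ by a constant on $\WW$. We have $\wt R(j)=\lambda_1^l\,\wt R^-(j+l/\nu)$ for some fixed $0\le l<\nu$, and Lemma~\ref{lem:ply} gives the claim.

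In the primitive case we may assume $P\ge2$ and $R=R^+$. The set $\bigcup\VV_{p/q}$ accumulates on $\partial\WW$ only at $c_r$, so it suffices to consider $c$ near $c_r$. The closed rays $R^\pm$ cut the domain $U_c$ of (F5) into two disks. Let $\Xi_c$ be the one not containing $c$. The branch $\phi$ extends to a univalent self-map of $\Xi_c$, so $\zeta$ extends to $\Xi_c$ as a univalent function without zeros. It extends in the same way along the cones about $R^\pm$.

The arc $\partial U'_c\cap\ovl{\Xi_c}$ joins $R^-$ to $R^+$ and moves continuously over a neighborhood of $c_r$, as do the parts of $R^\pm$ above any fixed level. The arc keeps a definite distance from $\partial U_c$ and from the preimage of $U'_c$ in $U'_c$, which contains both rays below a fixed level. Hence the arc is covered by a bounded number of disks whose doubles lie in $\Xi_c$ or in the image of one of the cones. By Koebe's theorem, $\log\zeta$ changes by a bounded amount along the arc. This change is continuous in $c\in\WW$, and Lemma~\ref{lem:ply} completes the proof.
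\end{proof}

\subsection{The speed of landing}

\begin{lemma}[Entry Time]\label{lem:entry}
Suppose that $T\ge K^{-2}$ and $h(c)\le D^{-5L/T}$. Then $|\Re\Theta(0)|\le CL$ for every ray landing at $z_0$.
\end{lemma}

\begin{proof}
The lower bound on $\Re\Theta(0)$ follows from \eqref{eq:height} and Lemma~\ref{lem:ply}. It suffices to prove the upper bound for one ray. For $\beta$ this is Lemma~\ref{lem:link}. For $\alpha$, the lifts of the other rays are $j\mapsto\Lambda^l\wt R(j+l)$, and Lemma~\ref{lem:ply} applies.

Since $\psi'(0)=1$, Cauchy's estimate gives a point $\zeta_1$ with $|\zeta_1|\le C$ whose image under $\psi$ has height at least $1$. Put $l=\lceil4L/T\rceil$ and $z_1=\psi(\Lambda^{-l}\zeta_1)$. Then $|z_1-z_0|\le CK^{-4}$, and $z_1$ has height $h_1\ge D^{-l}$. By hypothesis $\Psi_c$ is defined at heights above $h_1/4$. Write $z_1=\Psi_c(h_1+i\vartheta)$.

Follow the ray through $z_1$ upwards until it first reaches distance $r_0/C_1$ from $z_0$, at a height $h_2\le1/10$. By the gradient bound, we can choose the constant $C_1$ so that $\Psi_c$ maps the convex set
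\[
G=\{\xi:\ h_1/2\le\Re\xi\le2h_2,\ |\Im\xi-\vartheta|\le2\Re\xi\}
\]
into $\Omega$. Along this segment of the ray, $\log|\zeta|$ grows by at least $L$, while $\log(h_2/h_1)\le CL/T$. Apply \eqref{eq:la} to $g=\log\zeta\circ\Psi_c$ with $\kappa=1/4$. We get
\[
\iint_V|g'|^2\ge LT/C>2\pi T .
\]
So two distinct points $\xi_1,\xi_2\in V$ have the same image in $\mathbb T$. As $\Psi_c$ is injective on $V$, we may label them so that $\phi^r(\Psi_c(\xi_2))=\Psi_c(\xi_1)$ for some $r\ge1$. Therefore
\[
\xi_2-i\vartheta_*=D^r(\xi_1-i\vartheta_*)
\]
for a periodic angle $\vartheta_*$. On $V$ we have $|\Im\xi-\vartheta|\le\frac13\Re\xi$, and this gives $|\vartheta_*-\vartheta|\le\frac43\Re\xi_1$.

Thus $G$ contains the segment of angle $\vartheta_*$ between the heights $\Re\xi_1$ and $\Re\xi_2$. Continue $\phi^r$ analytically from $\xi_2$ along the equipotential to this segment. We see that $\phi^r$ maps the upper end of the corresponding ray segment to its lower end. The images of the ray segment under the iterates of $\phi^r$ therefore continue the ray, which lands at $z_0$ and stays in $\Omega$ below height $\Re\xi_2\ge D^{-l}$. For this ray $\Re\Theta(l)\le C$, so $\Re\Theta(0)\le lT+C\le CL$ by Lemma~\ref{lem:ply}.
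\end{proof}

Fix a ray $R$ landing at $z_0$. For $z\in\Omega$ outside the closure of $R$, take the value of $\log\zeta(z)$ in the strip between the curves $\Theta$ and $\Theta+2\pi i$, and put
\[
\ell_c(z)=\frac{\Theta(0)-\log\zeta(z)}{\delta}.
\]
This function is holomorphic in $(c,z)$. Its real part extends the level from the rays to the region between them, up to a controlled error.

\begin{proposition}\label{prop:ell}
Under the hypotheses of Lemma~\ref{lem:entry}:
\begin{enumerate}
\item $|\Im\ell_c|\le C/|\delta|$ and $\big|T\Re\ell_c(z)+\log|z-z_0|\big|\le CL$.
\item If $z$ has height at least $D^{-j}$, then $\Re\ell_c(z)\le j+CL/T$.
\item If $R'$ is any ray landing at $z_0$ and $j\ge CL/T$, then $R'(j)$ is within $K^{-4}$ of $z_0$, and all limit values of $\Re\ell_c$ at $R'(j)$ are $j+O(L/T)$.
\item If $z_0=\beta$, $R=R^-$ and $R'=R^\pm$, these limit values are $j+O(1/|\delta|)$.
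\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ply} the strip lies within a bounded distance of the line $\Theta(0)+\mathbb R\delta$. This bounds $\Im\ell_c$. It also gives $\Re(\delta\ell_c)=T\Re\ell_c+O(1)$, so the rest of (1) follows from Lemma~\ref{lem:entry}. Then (2) follows from \eqref{eq:height}, and (3) from $\log|\wt R'(j)|=-jT+O(L)$. For (4), the logarithm $\Theta^+$ of $\wt R^+$ that lies in the strip depends continuously on $c$. Hence $\Theta^+(0)-\Theta(0)$ is bounded by Lemma~\ref{lem:link}, and Lemma~\ref{lem:ply} applies.
\end{proof}

\section{The Proof}\label{sec:proof}

\subsection{Harmonic measure}

We need two consequences of Beurling's estimate \cite[Chapter~III]{GM} for Brownian motion started at a point $c_1$ of a simply connected domain $\OO\subsetneq\C$.
\begin{itemize}
\item[(B1)] The path leaves $B(c_1,r)$ before leaving $\OO$ with probability at most $C\sqrt{\dist(c_1,\partial\OO)/r}$.
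\item[(B2)] If it exits through $\EE\subset\partial\OO$ with probability at least $\eps$, then $\dist(c_1,\EE)\le C_\eps\diam\EE$.
\end{itemize}

Let $\UU$ be an open subset of a domain $\OO$, and let $\ell$ be holomorphic on $\UU$ with $|\Im\ell|\le N$. Suppose that $\limsup\Re\ell<j_0$ at every point of $\partial\UU\cap\OO$. Put $u=\max(\Re\ell,j_0)$ on $\UU$ and $u=j_0$ elsewhere. We call the continuous function $u$ a \emph{depth function} on $\OO$, of \emph{width} $N$ and \emph{base} $j_0$.

\begin{lemma}\label{lem:bm}
With probability at least $0.9$, Brownian motion started at $c_1\in\OO$ satisfies $|u-u(c_1)|\le CN$ until it leaves $\OO$.
\end{lemma}

\begin{proof}
On $\UU$ write $(\ell-u(c_1))/2N=X+iY$, so that $|Y|\le1/2$. Put
\[
W=1+\tfrac16X_+^4-X_+^2Y^2
\]
on $\UU$, and $W=1$ elsewhere. As a function of $(X,Y)$ it is $C^1$, with Laplacian $-2Y^2$ for $X>0$ and $0$ for $X<0$. So $W$ is superharmonic on $\OO$. Also $W\ge1-\frac32Y^4>0$ and $W(c_1)=1$. By optional stopping, the path reaches a large value $X=X_0$ with probability $O(X_0^{-4})$.

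The function $u$ can drop by $2NX_0$ only if $u(c_1)\ge j_0+2NX_0$. In that case the path stays in $\UU$ until the drop occurs. The positive harmonic function $e^{-X}\cos Y$ shows that the drop has probability $O(e^{-X_0})$. Now take $X_0$ to be a large constant.
\end{proof}

\subsection{Crossing a decoration}

In this subsection and the next, fix $p/q$ with $\varrho\ge K^{-0.4}$, a cut, and an admissible word $w$. By Corollary~\ref{cor:size},
\begin{equation}\label{eq:beta}
|\delta_\beta|\ge K^{-0.4}/C\quad\text{and}\quad t_\beta\ge K^{-0.8}/C\qquad\text{on }\VV_{p/q}.
\end{equation}
Together with Lemma~\ref{lem:avoid}(1), this shows that Proposition~\ref{prop:ell} applies to $\beta$ at all parameters of $\ovl{\ZZ_w}$ at or below level $n+K/8$. Let $\Sigma_w$ be the sum of $d(v)$ over the upper prefixes of $w0y$ and $w1x$.

\begin{lemma}\label{lem:cross}
Let $P\ge2$. There is a crosscut $\CC$ of $\ZZ_w$ that joins its two boundary rays at levels in $[n+k-S,\,n+k]$ and has $\diam\CC\le C\Sigma_w$.
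\end{lemma}

\begin{proof}
Put
\[
\UU=\{c\in\ZZ_w:\ h(c)<D^{-n-K/8},\ |F_c^{n-1}(c)-\beta'(c)|<K^{-3}\}.
\]
Below level $K/8$ the rays $R^\pm$ stay within $K^{-4}$ of $\beta$. So their preimages near $\beta'$ lie on the rays at the endpoints of $J_\emptyset$. By Lemma~\ref{lem:avoid}(2), the function $\ell(c)=\ell_c(F_c^n(c))$, formed with $z_0=\beta$ and $R=R^-$, is defined and holomorphic on $\UU$.

By Proposition~\ref{prop:ell}(1),(2) and \eqref{eq:beta}, we have $|\Im\ell|\le CK^{0.4}$ on $\UU$, and $\Re\ell\le K/8+CLK^{0.8}$ on $\partial\UU\cap\ZZ_w$. We obtain a depth function $u$ on $\ZZ_w$ of width $CK^{0.4}$ and base $K/6$. At a boundary point of $\ZZ_w$ of level $n+j$ we have $F_c^n(c)=R^\pm(j)$. The limit values of $u$ there are
\[
\max(j,K/6)+O(K^{0.4}).
\]
This follows from Proposition~\ref{prop:ell}(4) for $j\ge K/7$, and from Proposition~\ref{prop:ell}(2) for smaller $j$.

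Consider the hyperbolic geodesic of $\ZZ_w$ from its vertex to $\infty$. Seen from its points, each boundary ray has harmonic measure $1/2$. Along it, $u$ tends to $\infty$ at the vertex and equals $K/6$ near $\infty$. So it contains a point $c_1$ with $u(c_1)=k-S/2$. Put $r=\dist(c_1,\partial\ZZ_w)$.

By Lemma~\ref{lem:bm} and (B1), with probability at least $0.8$ the Brownian path from $c_1$ stays in $B(c_1,Cr)$ and exits at a level in $[n+k-S,\,n+k]$. Each of the two rays receives at least $0.3$ of this probability. The two ray segments lie in upper boxes, so (B2) gives $r\le C\Sigma_w$. The union of one such path to each ray contains the required crosscut.
\end{proof}

Let $\PP$ be the Jordan domain obtained by gluing $\YY_w$ to the bounded component of $\ZZ_w\sm\CC$ along their common boundary. For $P=1$, let $\PP$ be the interior of $\ovl{\YY_w}$ and let $\CC$ be empty. The boundary of $\PP$ consists of the following parts:
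\begin{itemize}
\item an \emph{upper part}, made of $\CC$ and arcs in upper boxes, of diameter at most $C\Sigma_w$;
\item the rays at $\tau(w0y)$ and $\tau(w1x)$ below level $n+k+S$, which lie in lower boxes, and their landing point.
\end{itemize}
The domains $\PP$ lie in $\WW\sm\ovl\HH$ and are uniformly bounded.

\subsection{The boundary boxes control the area}

With $m$ as in Subsection~\ref{sub:cuts}, put
\[
t_0=K^{-0.98}/m,\qquad N=K^{0.99}m.
\]
Note that $N$ is much larger than $L/t_0$.

\begin{proposition}[Density of Boundary Boxes]\label{prop:density}
Let $c_0\in\YY_w$ satisfy $t(c_0)\ge t_0$. Then $c_0$ is the center of a disk in which the upper boxes have density at least $1/(CS)$, or the lower boxes have density at least $1/(CN)$.
\end{proposition}

\begin{proof}
We first move to a point near $\partial\PP$. Write $\rho(c)=\dist(c,\HH)$. By (B1), there is a constant $\eta>0$ with the following property. If $\dist(c,\partial\PP)\le\eta\rho(c)$, then Brownian motion from $c$ leaves $B(c,\rho(c)/2)$ before leaving $\PP$ with probability at most $0.1$.

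Follow an ascending gradient line of the harmonic function $t$ from $c_0$ towards $\partial\PP$. By Lemma~\ref{lem:horn} and the boundedness of $\PP$, its points satisfy $|c-c_0|\le C\rho(c)$. Let $c_1$ be its first point with $\dist(c_1,\partial\PP)\le\eta\rho(c_1)$. Either $c_1=c_0$ or equality holds here. In both cases
\begin{equation}\label{eq:move}
|c_1-c_0|\le C\dist(c_1,\partial\PP).
\end{equation}
Let $\OO$ be the component of $\PP\cap B(c_1,\rho(c_1)/2)$ containing $c_1$. Then $t\ge t_0/C$ on $\ovl\OO$.

Next we construct a depth function on $\OO$. Put
\[
\UU=\{c\in\OO\cap\YY_w:\ h(c)<D^{-n-k-N},\ |F_c^{n+k}(c)-\alpha(c)|<K^{-3}\}.
\]
Proposition~\ref{prop:ell} applies to $\alpha$ on $\ovl\UU$. By Lemma~\ref{lem:avoid}(3), the function $\ell(c)=\ell_c(F_c^{n+k}(c))$, formed with $z_0=\alpha$ and the ray at $\tau(a_i)$, is defined and holomorphic on $\UU$. It satisfies $|\Im\ell|\le C/t\le N$.

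The set $\ovl\UU$ does not meet $\ovl{\ZZ_w}$. At a common point, $F_c^{n+k}(c)$ would be $\beta$ or a point of $R^\pm$ at or below level $N$. By \eqref{eq:beta} and Proposition~\ref{prop:ell}(3), it would lie within $K^{-4}$ of $\beta$, and also within $K^{-3}$ of $\alpha$. But the linearization disk of $\alpha$ has radius at least $K^{-2}$ and contains no other fixed point.

So at a point of $\partial\UU\cap\OO$ one of the two defining inequalities of $\UU$ becomes an equality. There $\Re\ell<2N$, by Proposition~\ref{prop:ell}(1),(2). We obtain a depth function $u$ on $\OO$ of width $N$ and base $2N$. Consider a point of $\partial\OO$ that lies on one of the two rays of $\partial\PP$ at level $n+k+j$, with $j\ge3N$. By Proposition~\ref{prop:ell}(3), the limit values of $u$ there are within $N$ of $j$.

Now start Brownian motion at $c_1$. By Lemma~\ref{lem:bm} and the choice of $\eta$, with probability at least $0.8$ it exits $\PP$ either through the upper part of $\partial\PP$, or through one of the two rays at a level $n+k+j$ with $j\ge S$ and
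\[
j\le3N\qquad\text{or}\qquad|j-u(c_1)|\le CN.
\]
This leaves at most five sets: the upper part, and four ray segments, each contained in a chain of at most $CN$ consecutive lower boxes. One of them, say $\EE$, is hit with probability at least $0.16$.

Let $\Sigma$ be the sum of the diameters of the boxes belonging to $\EE$. There are $4S$ upper boxes or at most $CN$ lower ones. The union of $\EE$ and these boxes has diameter at most $C\Sigma$. By (B2) and \eqref{eq:move}, it lies in the disk $B(c_0,C\Sigma)$. By the Cauchy--Schwarz inequality, the boxes have total area at least $\Sigma^2/(CS)$ or $\Sigma^2/(CN)$, respectively.
\end{proof}

\subsection{The area estimate}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Let $\EE$ be the union of the interiors of the boxes $\DD_{v^*}$, over all words $v$ with a run of length at least $K$. Then $A(K)\le C\area\EE$. By Lemma~\ref{lem:star}, each of these boxes lies in some $\VV_{p/q}$. We first discard three parts of $\EE$, using Lemma~\ref{lem:horn} and (F4) to estimate their areas.
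\begin{enumerate}
\item \emph{Points with $\varrho<K^{-0.4}$.} By Corollary~\ref{cor:size}, they satisfy $|\mu|\le CK^{-0.4}$ and $0<t\le CK^{-0.8}$. Their area is $O(K^{-1.2})$.
\item \emph{Other points with $m>1$ and $t<t_0$.} They satisfy $0<t\le CK^{-1.01}$. Their area is $O(K^{-1.01})$.
\item \emph{Other points with $m=1$ and $t<t_0$.} Here $\min(p,q-p)<K^{0.03}$ and $q\le K^{0.43}$, which leaves at most $2K^{0.46}$ fractions. For each of them, Lemma~\ref{lem:ply} gives $0<\Re\delta_\alpha<t_0$ and $|\delta_\alpha|^2\le Ct_0$. This region has area $O(t_0^{3/2})=O(K^{-1.47})$. The total is $O(K^{-1.01})$.
\end{enumerate}

Let $\EE_{p/q}$ be what remains of $\EE$ in $\VV_{p/q}$, and fix a cut. By Lemma~\ref{lem:pieces}, every point of $\EE_{p/q}$ lies in $\YY_w$ for some admissible $w$. Proposition~\ref{prop:density} and the weak type inequality for the Hardy--Littlewood maximal function give
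\[
\area\EE_{p/q}\le CS\cdot\area(\text{upper boxes})+CN\cdot\area(\text{lower boxes}),
\]
where the boxes are those of the fixed cut, for all admissible $w$.

Let $A_{p/q}$ be the total area of the boxes that are upper or lower for some cut of $p/q$. Average the last inequality over the cuts, of which there are at least $Km/5$. By Lemma~\ref{lem:overlap},
\[
\area\EE_{p/q}\le C\,\frac{S^2m+N}{Km}\,A_{p/q}\le CK^{-0.01}A_{p/q}.
\]
The same lemma gives $\sum A_{p/q}\le A(K/8)$. Hence, for all large $K$,
\[
A(K)\le CK^{-1.01}+CK^{-0.01}A(K/8).
\]
The function $B(K)=K^{1.01}A(K)$ thus satisfies $B(K)\le C+\frac12B(K/8)$ for large $K$. It is bounded on bounded sets, and therefore bounded.
\end{proof}

This completes the proof of convergence for $\gamma\ge2$.

\subsection{The exponent is sharp}\label{sub:sharp}

Now $P\ge2$ and distances are Euclidean. We work away from the root, where this changes $d(v)$ only by a bounded factor.

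Seen from a point of $\DD_v$, the set $\MM\cap\ovl{\ZZ_v}$ has definite harmonic measure in the complement of $\MM$, because $|J_v|\asymp D^{-|v|}$. By Beurling's and Koebe's estimates its diameter is at least $d(v)/C$. By (F2), some decoration in $\ZZ_v$ has comparable diameter. So the following proposition finishes the proof of the Sharp Decoration Theorem.

\begin{proposition}
For $0<\gamma<2$ we have $\sum d(v)^\gamma=\infty$, where the sum is over the boxes outside a small neighborhood of the root.
\end{proposition}

\begin{proof}
Here constants may also depend on $\gamma$. Choose $\eps>0$ with $\gamma(1+\eps)<2$.

Shishikura \cite[Corollary~3 and the proof of Theorem~1]{Sh} showed the following. Every open set meeting $\partial\MM$ contains parameters of $\partial\MM$ whose critical orbit lands on a hyperbolic set, at a point where the local Hausdorff dimension of that set is as close to $2$ as we wish. Quasiconformal maps of bounded dilatation take sets of dimension close to $2$ to sets of dimension close to $2$ \cite{GV}. By (F5) we thus find a parameter $c_0\in\partial\MM_s\sm\{c_r\}$, a hyperbolic set $X$ in the small Julia set of $F_{c_0}$, and a point $x=F_{c_0}^l(c_0)\in X$, such that every neighborhood of $x$ in $X$ has dimension greater than $\gamma(1+\eps)$.

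Let $Y$ be the sector between $R^\pm$ that contains the critical value. Let $Y'\subset Y$ be the strip between $R^\pm$ and the rays at the endpoints of $J_\emptyset$. The small Julia set lies in $Y'\cup\{\beta,\beta'\}$, and near $\beta$ and $\beta'$ the map $F_c$ is a homeomorphism taking $Y'$ to $Y$. So the small Julia set has a neighborhood $V$ with $V\cap F_c^{-1}(Y)\subset Y'$ for all $c$ near $c_0$.

Over a small disk $\NN$ about $c_0$, the set $X$ moves holomorphically. By hyperbolicity there is an $r>0$ with the following property, after shrinking $\NN$. For $y\in X$, $n\ge1$ and $c\in\NN$, the branch $g_c$ of $F_c^{-n}$ along the orbit of $y$ is univalent on $B(F_{c_0}^n(y),r)$, is holomorphic in $c$, and has bounded distortion. Its intermediate images lie in $V$, and
\[
|g_c'|\ge|g_{c_0}'|^{1+\eps}/C .
\]
Choose finitely many external coordinates $\xi$, with angles in the interior of $I$, such that every point of $X$ is within $r/4$ of one of the points $b_{c_0}=\Psi_{c_0}(\xi)$. Shrinking $\NN$ again, we may assume that the points $b_c=\Psi_c(\xi)$ move by less than $r/4$ and lie in disks of a fixed radius inside the basin of infinity.

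The function $F_c^l(c)-x(c)$ has an isolated zero at $c_0$, since $c_0\in\partial\MM$. Let $y$ be near $x$, let $n$ be large, and let $b_{c_0}$ be within $r/4$ of $F_{c_0}^n(y)$. By Rouch\'e's theorem the equation
\[
F_c^l(c)=g_c(b_c)
\]
has a solution $c$ in a fixed compact subset of $\NN$. The difference of its two sides is uniformly Lipschitz near that subset. For every $c'\in\NN$, the basin of infinity contains a disk of radius $|g'_{c_0}|^{1+\eps}/C$ about $g_{c'}(b_{c'})$. Hence
\[
\dist(c,\MM)\ge|g_{c_0}'|^{1+\eps}/C .
\]
The first $l+n$ points of the orbit of $c$ under $F_c$ lie in $V$, and the next one is $b_c\in Y$. So these points lie in $Y'$, and the external angle of $c$ lies in $I_v$ for a word $v$ of length $l+n$. The height of $c$ is $D^{-l-n}\Re\xi$. By Koebe's theorem, $d(v)\ge|g_{c_0}'|^{1+\eps}/C$.

The pair $(v,\xi)$ determines $c$, and $c$ then determines the branch. So each word $v$ arises from a bounded number of branches. For fixed $n$, the images of the branches $g_{c_0}$ cover a fixed neighborhood of $x$ in $X$ by sets of diameter $\asymp|g_{c_0}'|$. By the lower bound on the dimension, $\sum|g_{c_0}'|^{\gamma(1+\eps)}$ tends to infinity with $n$. Hence so does the sum of $d(v)^\gamma$ over the words obtained.
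\end{proof}

\end{document}
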